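# Satellites of closed geodesics and the Brouwer degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Angenent proved that a simple closed geodesic on a Riemannian two-sphere has a $(p,q)$-satellite that is again a closed geodesic, for every fraction $p/q$ strictly between $1$ and its inverse rotation number. We deduce this, for $C^2$ metrics, from the homotopy invariance of the Brouwer degree in $\mathbb R^{2p-1}$. The proof uses no Conley index and no asymptotic analysis of curve shortening. We also give a short proof of his index criterion for general flat knots.

## 1. Introduction

Two geodesics of a surface $(M,g)$ that touch must coincide. A primitive closed geodesic therefore crosses itself, and every other closed geodesic, transversally, and one can ask which patterns of crossings occur. The question goes back to Poincaré [15]. Angenent [5] attacked it with curve shortening,
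$$\partial_tc=\kappa\nu ,$$
where $\kappa$ is the geodesic curvature and $\nu$ the unit normal. Neither the length nor the number of crossings increases under this flow. We give shorter proofs of his two existence theorems.

*Flat knots.* A *curve* is a $C^1$ immersion of the circle in the closed surface $M$. Curves carry the $C^1$ topology unless we say otherwise. We write $mc$ for the $m$-fold cover of $c$ and $-c$ for its reverse. Let $\Gamma$ be a finite set of primitive closed geodesics with distinct images. A *flat knot* is a curve that is tangent neither to itself nor to $\Gamma$. The components of the open set of flat knots are the *flat knot types*. By smoothing, the $C^2$ topology of [5] gives the same types. The number
$$N(c)=\#\{\text{intersections of }c\text{ with }\Gamma\}+2\,\#\{\text{self-intersections of }c\}$$
is constant on each type. Intersections are counted as pairs of parameter values.

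**1.1. Satellites.** Take tubular coordinates $x\in\mathbb R/2\pi\mathbb Z$ and $y$ along $\gamma\in\Gamma$, with $\gamma=\{y=0\}$. A small function $u$ on $\mathbb R/2\pi q\mathbb Z$ has a graph $c_u(x)=(x,u(x))$ close to $q\gamma$. For coprime $p,q$ put
$$\varphi(x)=\cos(px/q).$$
A *$(p,q)$-satellite* of $\gamma$ is a flat knot of the type of $\pm c_{\varepsilon\varphi}$, with $\varepsilon\ne0$ small. The choice of coordinates does not matter, because any two choices are isotopic up to reflections.

**1.2. The rotation number and the theorems.** Let $\gamma$ have length $L$ and arclength $s$, and let $K$ be the Gauss curvature. The *inverse rotation number* of $\gamma$ is
$$\rho(\gamma)=\lim_{n\to\infty}\frac1{2n}\,\#\{s\in[0,nL]:\xi(s)=0\},$$
where $\xi$ is any nonzero solution of Jacobi's equation $\xi_{ss}+K\xi=0$.

**Theorem 1.1.** *Let $\gamma$ be a simple closed geodesic of a $C^2$ metric $g$ on $S^2$. Let $p/q$, in lowest terms, lie strictly between $1$ and $\rho(\gamma)$. Then some closed geodesic of $g$ is a $(p,q)$-satellite of $\gamma$. It meets $\gamma$ exactly $2p$ times and itself exactly $p(q-1)$ times.*

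For $C^{2,\mu}$ metrics this is [5, Theorem 1.4]. There it is deduced from the following criterion, [5, Theorem 1.1]. The index $h^I$ and the standing hypotheses under which it is defined are recalled in §7.1.

**Theorem 1.2.** *If the Conley index $h^I$ of a flat knot type $\mathcal B$ is nontrivial, then every nonresonant $C^{2,\mu}$ metric of class $I$ has a closed geodesic in $\mathcal B$.*

**1.3. The method.** The route to Theorem 1.1 in [5] passes through the construction and invariance of the index, the asymptotics of the flow at $q\gamma$, the homotopy type of a local index, and a long exact sequence. Our proof, in §§2–6, needs none of these.

Instead we record the $2p-1$ lowest Fourier coefficients of a graph over $q\gamma$. If they vanish, the Sturm–Hurwitz theorem shows that the graph has at least as many crossings as a $(p,q)$-satellite. So an orbit that starts at such a satellite and ends at such a graph cannot have changed its type. We take a $(2p-1)$-dimensional family of graphs on which the coefficient map has degree one. We shorten it first in one and then in the other of two metrics, namely $g$ and the round metric. If neither had a closed geodesic of the required type, the first flow would drive the family out of that type. The second would return the relevant curves to $q\gamma$, where their coefficients can be read off. The degree would then change from one to zero.

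Section 7, which is not needed for Theorem 1.1, proves Theorem 1.2. It keeps the plan of [5] and shortens the analysis. We do not reprove the exact sequence [5, Theorem 1.2] or its corollary [5, Theorem 1.3], which link the two theorems there.

**1.4. Earlier work.** The use of curve shortening on flat knot types, the comparison with the round sphere, and the control of singularities by small loops are Angenent's ideas. The lemmas of §5 are versions of those in [5, §5], with shorter proofs. The degree argument is modelled on the linking theorems of critical point theory [16].

We know of no other proof of Theorem 1.1. Hryniewicz, Momin and Salomão [11] obtain a Finsler analogue by contact homology. It prescribes the homotopy class of the lifted geodesic, but not its flat knot type. Alves and Mazzucchelli [1] build on the lemmas of [5] to develop Morse theory in types whose closure contains no multiple covers.

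**Contents.** 1. Introduction. 2. Flat knots near the equator. 3. Curve shortening. 4. Length near a closed geodesic. 5. Monogons. 6. Existence of satellites. 7. General flat knots.

## 2. Flat knots near the equator

In §§2, 4 and 6, $M$ is the unit sphere, $\Gamma$ consists of the equator $\gamma$, and $x,y$ are longitude and latitude. We fix coprime $p,q\ge1$ and let $\mathcal B$ be the type of $c_{\varepsilon\varphi}$.

**2.1. Counting crossings.** For a function $u$ on $\mathbb R/2\pi q\mathbb Z$ put
$$u_0=u,\qquad u_j=u-u(\cdot+2\pi j)\quad(0<j<q).$$
Then $N(c_u)$ is the total number of zeros of $u_0,\dots,u_{q-1}$, and $c_u$ is a flat knot exactly when all these zeros are simple. Each $\varphi_j$ is a nonzero sinusoid with $2p$ zeros. So the curves of $\mathcal B$ meet $\gamma$ exactly $2p$ times and themselves exactly $p(q-1)$ times, and $N=2pq$ on $\mathcal B$.

Let $E\cong\mathbb R^{2p-1}$ be the space of real trigonometric polynomials in $x/q$ of degree less than $p$. Let $P$ be the $L^2$ projection onto $E$.

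**Lemma 2.1.** (a) *If $u=\varepsilon(\varphi+v)$ with $v\in E$ and $\varepsilon>0$, then $N(c_u)\le2pq$. If equality holds, then $c_u$ is a flat knot and $\max|v|<4^p$.*

(b) *If $Pu=0$ and $N(c_u)<\infty$, then $N\ge2pq$ on a neighborhood of $c_u$.*

*Proof.* (a) Each $u_j$ has degree exactly $p$, so it has at most $2p$ zeros counted with multiplicity. In the case of equality all zeros are simple, and $2|\varphi+v|=\prod_{k=1}^{2p}|e^{ix/q}-z_k|$ with all $|z_k|=1$. Hence $|v|\le1+4^p/2<4^p$.

(b) This is the classical proof of the Sturm–Hurwitz theorem [12]. Each $u_j$ is orthogonal to $E$ and has finitely many zeros. Suppose it changes sign just at $x_1,\dots,x_{2k}$, with $k<p$. Then $\prod_i\sin\frac{x-x_i}{2q}$ lies in $E$ and changes sign at the same points, so it is not orthogonal to $u_j$. Thus each $u_j$ has at least $2p$ sign changes, and these persist under perturbation. ∎

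**2.2. Geodesics in the closure of $\mathcal B$.**

**Lemma 2.2.** *Let $\gamma$ be a geodesic of a $C^2$ metric. A closed geodesic of this metric in $\overline{\mathcal B}$ either lies in $\mathcal B$ or is $\pm q\gamma$.*

*Proof.* Consider curves $c$ that never pass through a point twice in opposite directions. These include flat knots and closed geodesics. The two curves $\pm c'/|c'|$ in $T^1S^2=SO(3)$ are then disjoint. Let $\operatorname{lk}(c)\in\mathbb Z$ be the absolute value of the linking number of their full preimages in $S^3$. This is a form of Arnold's invariant $J^-$ [6].

The function $\operatorname{lk}$ is locally constant, and $\operatorname{lk}(mc)=m^2\operatorname{lk}(c)$. Also $\operatorname{lk}(\pm\gamma)=1$, since in this case the preimages are disjoint great circles. As $q\gamma\in\overline{\mathcal B}$, we have $\operatorname{lk}=q^2$ on $\mathcal B$, and hence at each closed geodesic in $\overline{\mathcal B}$.

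Write such a geodesic as $m\beta$ with $\beta$ primitive. Then $m^2\operatorname{lk}(\beta)=q^2$, so $m\mid q$, and $m=q$ if $\beta=\pm\gamma$. Otherwise $\beta$ crosses $\gamma$ transversally an even number of times, so $m\mid p$ as well. Then $m=1$, and the geodesic is a flat knot. Flat knot types are open, so it lies in $\mathcal B$. ∎

## 3. Curve shortening

**3.1. Quoted results.** For smooth metrics and smooth curves we use three facts, which [5, §3] also takes from the earlier literature.

**(C1)** Each curve $c$ has a unique maximal solution $\Phi^tc$, $0\le t<T(c)$. In the $C^\infty$ topology, $\Phi$ is continuous and its domain is open [4, I].

**(C2)** The number of intersections of $\Phi^tc$ with the geodesics $\Gamma$ and the number of its self-intersections are both nonincreasing. For $t>0$ the first is finite unless $c$ covers a curve of $\Gamma$, and the second is finite unless $c$ is a multiple cover. If either number is finite and constant on an open time interval, the intersections it counts are transverse there [3], [4, II].

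**(C3)** Let $N(c)<\infty$, $T(c)<\infty$ and $a>0$. At some times arbitrarily close to $T(c)$, a subarc of $\Phi^tc$, possibly the whole curve, is a Jordan curve bounding a disc of area less than $a$. This is a weak form of the description of singularities due to Grayson [10], Angenent [4, II] and Oaks [14].

**3.2. Nearly geodesic curves.** Let $L(c)$ be the length and put $W(c)=\int_c\kappa^2ds$, so that $dL/dt=-W$ along the flow. The next lemma is standard; compare [10].

**Lemma 3.1.** (a) *If $L(c_n)$ is bounded and $W(c_n)\to0$, then after reparametrization a subsequence converges in $C^1$ to a closed geodesic.*

(b) *For each $\ell>0$ there is a $C>0$ such that $W+CL$ is nonincreasing along the flow as long as $W\le1$ and $L\ge\ell$.*

*Proof.* (a) By Cauchy–Schwarz, $\int|\kappa|\,ds\to0$. The lengths stay away from zero, because in a chart a short curve of small total curvature has nearly constant direction and cannot close. By Gronwall's inequality the unit tangents of $c_n$ follow orbits of the geodesic flow with an error tending to zero.

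(b) From $\kappa_t=\kappa_{ss}+\kappa^3+K\kappa$ and $\max\kappa^2\le W/L+2W^{1/2}\|\kappa_s\|_{L^2}$ we obtain
$$\frac{dW}{dt}=\int(-2\kappa_s^2+\kappa^4+2K\kappa^2)\,ds\le\Bigl(\frac WL+\frac{W^2}2+2\max|K|\Bigr)W.$$
Take $C=1/\ell+1+2\max|K|$. ∎

## 4. Length near a closed geodesic

**4.1. The second variation.** Let the equator be a geodesic of $g$, of length $L$. Put
$$Q_g(u)=\int_0^{qL}(\xi_s^2-K\xi^2)\,ds,\qquad \xi=g(\partial_y,\nu)\,u .$$
If $g$ is smooth, Taylor expansion of the length integrand gives
$$L(c_u)=qL+\tfrac12Q_g(u)+O\bigl(\|u\|_{C^1}\|u\|_{H^1}^2\bigr).\tag{4.1}$$

Call $g$ *positive* if $Q_g(u)$ is bounded below by a positive multiple of $\|u\|_{H^1}^2$ on $\ker P$. Call it *negative* if $Q_g$ is negative definite on the trigonometric polynomials in $x/q$ of degree at most $p$. Both conditions are $C^2$ open among metrics for which $\gamma$ is a geodesic. The round metric has $Q(u)=\int(u_x^2-u^2)\,dx$. It is positive if $p/q>1$ and negative if $p/q<1$.

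**4.2. Liouville's change of variables.**

**Lemma 4.1.** *Let $g$ be $C^2$. After a smooth diffeomorphism of $S^2$ preserving $\gamma$, the metric $g$ is positive if $\rho(\gamma)<p/q$ and negative if $\rho(\gamma)>p/q$.*

*Proof.* The inverse rotation number of $\xi_{ss}+(K+\lambda)\xi=0$ is a continuous nondecreasing function of $\lambda$ that takes every positive value [13]. Choose $\lambda$ so that its value $r$ lies strictly between $\rho(\gamma)$ and $p/q$, with $2r\notin\mathbb Z$. Then $\lambda$ has the sign of $r-\rho(\gamma)$.

A real Floquet multiplier would give a solution with an $L$-periodic zero set, forcing $2r\in\mathbb Z$. So the multipliers are nonreal and of modulus one. A Floquet solution then has independent real and imaginary parts, whose Wronskian is a nonzero constant. After conjugating and scaling, we can write it as $b(s)e^{irx(s)}$, where
$$b(s+L)=b(s)>0,\qquad x(s+L)=x(s)+2\pi,\qquad b^2x_s=1 .$$
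The equation gives $b_{ss}+(K+\lambda)b=r^2x_s^2b$. For $\xi=bu$, integration by parts now yields
$$\int(\xi_s^2-K\xi^2)\,ds=\int\bigl(u_x^2-r^2u^2+\lambda b^4u^2\bigr)\,dx .$$

If $\rho(\gamma)<r<p/q$, then $\lambda>0$ and this form is positive in the sense of §4.1. If $p/q<r<\rho(\gamma)$, then $\lambda<0$ and it is negative. The same holds after a $C^1$ small change of $x(s)$ and $b(s)$. So choose smooth tubular coordinates in which, along $\gamma$, the first coordinate is $C^1$ close to $x(s)$ and $g(\partial_y,\nu)$ is $C^1$ close to $b$. By isotopy extension, a diffeomorphism of $S^2$ turns them into longitude and latitude near $\gamma$. ∎

## 5. Monogons

In this section $M$ is any closed surface. A *monogon* of a curve $c$ is an immersion $f$ of a closed disc $D$ such that $f|\partial D$ parametrizes either $c$ itself or a subarc that begins and ends at a transverse self-crossing. In the second case $D$ has a corner, and we require its angle to be less than $\pi$.

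Fix $a(g)>0$ with $a(g)\max|K|\le\pi/2$. By Gauss–Bonnet, a monogon of area at most $a(g)$ satisfies
$$\int_{\partial D}\kappa\,ds\ge\pi/2,\tag{5.1}$$
where $\kappa$ refers to the inward normal.

**5.1. Continuation.**

**Lemma 5.1.** *A curve $c$ without self-tangencies has a neighborhood $\mathcal O$ such that any monogon of any curve in $\mathcal O$ extends to a continuous family of monogons over $\mathcal O$. Hence monogons can be continued along every path of curves without self-tangencies.*

*Proof.* Around the multiple points of $c$ take disjoint closed round discs $V$, in $C^1$ coordinates in which the strands of $c$ are diameters. Let $c'$ be close to $c$. After a diffeomorphism close to the identity, depending continuously on $c'$, we may assume that $c'$ agrees with $c$ outside the concentric discs of half the radius. In each $V$ the strands of $c'$ are nearly straight. Any two of them cross exactly once and have no parallel tangents.

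Let $f$ be a monogon of $c'$ and let $Y$ be a component of $f^{-1}(V)$, with the flat metric pulled back from $V$. Call the components of $Y\cap\partial D$ *edges*. An edge maps onto a strand, or onto two half-strands meeting at the corner.

We claim that $Y$ has at most one edge. Otherwise take a path in $Y$ that is shortest among those joining different edges. Its interior meets no edge, and $V$ is convex, so it is a straight segment. It cannot make an acute angle with an edge at either end. Therefore it does not end at the corner, whose angle is less than $\pi$, or over $\partial V$, where the edges are radial. So it is normal to a strand at both ends. This is impossible for two different strands, and also for one nearly straight strand.

If $Y$ has no edge, it covers $V$ and so is a copy of $V$. If it has one edge $e$, glue to it along $e$ the part of $V$ on the other side of $f(e)$. The result covers $V$, so $Y$ is a copy of one of the two parts into which $f(e)$ cuts $V$. As $c'$ varies, these parts vary continuously and stay fixed near $\partial V$. Replace each $Y$ accordingly and keep the rest of $D$. ∎

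**5.2. Small monogons.**

**Lemma 5.2.** (a) *Along an orbit without self-tangencies, a monogon of area at most $a(g)$ persists and its area decreases.*

(b) *If $N(c)<\infty$ and $T(c)<\infty$, then the orbit of $c$ contains curves without self-tangencies that have monogons of arbitrarily small area.*

*Proof.* (a) Use Lemma 5.1. The derivative of the area is $-\int_{\partial D}\kappa\,ds$, which is negative by (5.1).

(b) By (C2) there are no tangencies near time $T(c)$. Take a curve $c'$ and a small disc as in (C3). Among the discs inside it that are bounded by a Jordan subarc $c'|[\tau_0,\tau_1]$, let $D$ have the least area.

Suppose $D$ has a corner of angle greater than $\pi$. Then $c'$ enters the interior of $D$ after $\tau_1$. Follow it to the first $\tau_3>\tau_1$ such that $c'(\tau_3)=c'(\tau_2)$ for some $\tau_2\in(\tau_0,\tau_3)$. The arc $c'|[\tau_2,\tau_3]$ is a Jordan curve in $D$ other than $\partial D$, so it bounds a smaller disc. This contradiction shows that $D$ is a monogon. ∎

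## 6. Existence of satellites

**6.1. Two metrics.** Subscripts $\pm$ will indicate which of two metrics is used.

**Proposition 6.1.** *Let $g_+$ be a smooth positive metric and $g_-$ a smooth negative one. Put $\ell_\pm=qL_\pm(\gamma)$ and $\Lambda=\ell_-\max_{w\ne0}|w|_+/|w|_-$, the maximum being over tangent vectors. Then one of the two metrics has a closed geodesic in $\mathcal B$ with $L_+\le\Lambda$.*

*Proof.* Suppose not. Lemmas 2.2 and 3.1(a) then give, for either sign:

$(*)$ *a curve in $\mathcal B$ with $L_+\le\Lambda+o(1)$ and $W_\pm=o(1)$ is $C^1$ close to $q\gamma$ or to $-q\gamma$, up to parametrization.*

Note that $\ell_+\le\Lambda$.

*Step 1: the coefficient map.* By (4.1) there is a small $\delta>0$ such that
$$L_+(c_u)>\ell_+\quad\text{if }Pu=0\text{ and }0<\|u\|_{C^1}\le\delta.\tag{6.1}$$
Consider the parametrized curves $c$ that traverse, in either direction, a graph $c_u$ with $\|u\|_{C^1}\le\delta$. For these put $F(c)=P\bigl(u(x_0+\cdot)\bigr)\in E$, where $x_0\in\mathbb R/2\pi q\mathbb Z$ corresponds to the parameter value $0$. The map $F$ is well defined and continuous, and it vanishes exactly when $Pu=0$.

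Take $C$ from Lemma 3.1(b) for $g_+$ and $\ell_+$. Define the set of smooth curves
$$\mathcal U=\{c\in\mathcal B:\ L_+(c)>\ell_+,\ \ W_+(c)+C(L_+(c)-\ell_+)<\eta\}.$$
By $(*)$ we can fix $\eta\in(0,1)$ so small that on $\mathcal U$ the map $F$ is defined and $\int|\kappa|\,ds<\pi/2$ in the metric $g_+$. By Lemma 3.1(b), an orbit of $\Phi_+$ that meets $\mathcal U$ remains there as long as it stays in $\mathcal B$ and is longer than $\ell_+$.

*Step 2: the family.* For $v\in E$ with $\max|v|\le4^p$ let $\alpha_v=c_{\varepsilon(\varphi+v)}$. Using (4.1), fix $\varepsilon>0$ so small that $\alpha_0\in\mathcal U$ and, for all these $v$,
$$L_-(\alpha_v)<\ell_-,\qquad W_+(\alpha_v)+C(L_+(\alpha_v)-\ell_+)<\eta .$$
The *broken orbit* of $(v,s,t)$ starts at $\alpha_v$, follows $\Phi_-$ for time $s$, and then follows $\Phi_+$ for time $t$. It ends at
$$c(v,s,t)=\Phi_+^t\Phi_-^s\alpha_v .$$
Let $O$ be the set of $(v,s,t)$ with $\max|v|<4^p$ whose broken orbit exists, lies in $\mathcal B$, and ends at a curve with $L_+>\ell_+$. It is open in $E\times[0,\infty)^2$ and has three properties.

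(i) *There is an $S$ such that $s<S$ on $O$.* The first leg contains a curve with $W_-\le\ell_-/s$. This curve has $L_-\le\max_vL_-(\alpha_v)<\ell_-$, which contradicts $(*)$ if $s$ is large.

(ii) *There is a $T$ such that $c(v,s,T)\in\mathcal U$ whenever $(v,s,T)\in O$.* On the second leg $\ell_+<L_+\le\Lambda$, so this leg contains a curve with $W_+\le\Lambda/T$. By $(*)$ that curve lies in $\mathcal U$ if $T$ is large enough, independently of $v$ and $s$. The rest of the leg stays in $\mathcal U$.

(iii) *If $(v,0,t)\in O$, then $c(v,0,t)\in\mathcal U$.* In this case $\alpha_v$ itself lies in $\mathcal U$.

Let $J$ be the path in the $(s,t)$-plane made of the segments from $(0,0)$ to $(0,T)$ and from $(0,T)$ to $(S,T)$. By (ii) and (iii),
$$G(v,s,t)=F\bigl(c(v,s,t)\bigr)$$
is a continuous map from $O_J=O\cap(E\times J)$ to $E$.

*Step 3: the zero set of $G$ is compact.* It is bounded, so let zeros $(v_n,s_n,t_n)$ converge to $(v,s,t)$. We must show that $(v,s,t)\in O$. By Lemma 2.1(a) and (C2), $N\le2pq$ on the broken orbit of $(v,s,t)$ for as long as it exists.

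Suppose that this orbit becomes singular, at or before the end of one of its legs. By Lemma 5.2(b) it first passes through a curve without self-tangencies that has a monogon of area as small as we please. By Lemma 5.1, so does the broken orbit of $(v_n,s_n,t_n)$ for large $n$. That orbit lies in $\mathcal B$, so the monogon persists to its end. Its area decreases on each leg and changes by a bounded factor when the metric is switched. Then (5.1) contradicts $c(v_n,s_n,t_n)\in\mathcal U$.

Hence $c(v,s,t)$ exists and is the limit of $c(v_n,s_n,t_n)$. It traverses a graph $c_u$ with $Pu=0$ and $\|u\|_{C^1}\le\delta$. Since $N$ is finite, $u\ne0$, and (6.1) gives $L_+>\ell_+$.

By Lemma 2.1(b), $N\ge2pq$ near $c(v,s,t)$. By (C1) and (C2), the same inequality holds in a $C^\infty$ neighborhood of every curve of the broken orbit. Thus $N=2pq$ along the orbit, even if either leg is slightly prolonged. By (C2) all curves after the first are flat knots. By Lemma 2.1(a) so is $\alpha_v$, and $\max|v|<4^p$. These flat knots lie in $\overline{\mathcal B}$, hence in $\mathcal B$. So $(v,s,t)\in O$.

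*Step 4: the degree.* The set $O_J$ is open in $E\times J$ and $G^{-1}(0)$ is compact. By homotopy invariance [8], the Brouwer degree at $0$ of $G(\cdot,s,t)$ on the slice $\{v:(v,s,t)\in O\}$ is the same for all $(s,t)\in J$. At $(0,0)$ the map is $v\mapsto\varepsilon v$ and the slice contains $0$, so the degree is $1$. At $(S,T)$ the slice is empty by (i), so the degree is $0$. This is a contradiction. ∎

**6.2. Proof of Theorem 1.1 for smooth metrics.** Apply a diffeomorphism taking $\gamma$ to the equator, and then Lemma 4.1. Since $p/q$ lies between $1$ and $\rho(\gamma)$, one of $g$ and the round metric is positive and the other is negative. The round metric has no closed geodesic in $\mathcal B$, because a great circle other than $\gamma$ has $N=2<2pq$. By Proposition 6.1, $g$ has one. Its crossings were counted in §2.1. ∎

**6.3. Proof of Theorem 1.1 for $C^2$ metrics.** The geodesic $\gamma$ is $C^3$, so the same normalizations can be made with $g$ remaining $C^2$. Take smooth metrics $g_n\to g$ in $C^2$. The $g_n$-curvature of the equator tends to zero in $C^1$. So there are smooth functions $h_n(x)\to0$ in $C^1$ such that the equator is a geodesic of $e^{2f}g_n$ whenever $f=0$ and $\partial_yf=h_n$ along it. With a fixed cutoff $\chi$ equal to $1$ near $0$, the functions
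$$f_n(x,y)=\chi(y)\int_x^{x+y}h_n$$
meet these conditions and tend to zero in $C^2$. We may therefore assume that $\gamma$ is a geodesic of every $g_n$.

For large $n$, Proposition 6.1 gives closed geodesics $c_n\in\mathcal B$ of $g_n$ with bounded lengths. A subsequence converges to a closed geodesic of $g$ in $\overline{\mathcal B}$. By Lemma 2.2 it remains to exclude the limit $\pm q\gamma$.

In that case the $c_n$ are graphs of functions $u_n\to0$ in $C^1$. They solve geodesic equations $u''=A_n(x,u,u')$, where $A_n(x,0,0)=0$ and the $A_n$ converge in $C^1$. So a subsequence of $u_n/\|u_n\|_{C^1}$ converges in $C^1$ to a nonzero solution of the linearized equation. This gives a Jacobi field of period $qL$. Its zeros are simple, so like $u_n$ it has $2p$ of them per period. Then $\rho(\gamma)=p/q$, contrary to hypothesis. ∎

## 7. General flat knots

**7.1. The index.** Now $M$ is any closed surface, $\Gamma=\{\gamma_i\}$ consists of two-sided curves, and $\mathcal B$ is a flat knot type. The index is defined through the flow of a $C^{2,\mu}$ metric on unparametrized $C^2$ curves. In this section only, we therefore use the $C^2$ topology and take (C1)–(C3) in that class, as [5, §3] does. Like [5], we also use Grayson's theorem that $\kappa\to0$ uniformly when $T(c)=\infty$ ([10]; see [1, §2.3] for immersed curves). The standing hypothesis of [5, §6.1] is:

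**(H)** $\overline{\mathcal B}$ contains no multiple cover that is transverse to $\Gamma$.

A metric having the $\gamma_i$ as geodesics is *nonresonant* if $\rho(\gamma_i)\ne p/q$ whenever $\mathcal B$ consists of $(p,q)$-satellites of $\gamma_i$. Its *class* $I$ is the set of those $i$ for which $\rho(\gamma_i)<p/q$. For such $i$, we call the covers $\pm q\gamma_i$ that lie in $\overline{\mathcal B}$ *sinks*.

Let $X$ be $\overline{\mathcal B}$ with all covers of the $\pm\gamma_i$ removed. Choose $0<a<a(g)$ and a small closed neighborhood $U$ of the sinks containing no closed geodesic of type $\mathcal B$. Define three sets:

- $X^-$ consists of the $c\in X$ with $\Phi^tc\notin\overline{\mathcal B}$ for all small $t>0$;
- $X^a$ is the closure in $X$ of the set of curves in $\mathcal B$ having a monogon of area at most $a$;
- $U^\#$ consists of the $c\in U\cap X$ whose orbit never visits $\mathcal B\setminus U$.

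We call $A=X^-\cup X^a\cup U^\#$ an *exit set*. The index $h^I$ is the pointed homotopy type of $X/A$, for any metric of class $I$. In degenerate cases we read [5] as follows: parallel curves are $(0,1)$-satellites, one-fold covers are also removed from $X$, and monogons without a corner count towards $X^a$.

Let $N_{\mathcal B}$ be the value of $N$ on $\mathcal B$, and let $c\in X$. Approximating $c$ from $\mathcal B$ shows that each count in (C2) for $\Phi^tc$ is at most $N_{\mathcal B}$ whenever its intersections are transverse. So (C2) makes $\Phi^tc$ transverse to $\Gamma$ for all small $t>0$, and a flat knot if $c$ is primitive. By (H), either $c\in X^-$ or its orbit enters $\mathcal B$ at once.

If the orbit of $c$ ever visits $\mathcal B$, then $N\ge N_{\mathcal B}$ near $c$. If $c\in X^-$, then nearby curves of $\mathcal B$ lose crossings in arbitrarily short time. Thus
$$X^-=X\cap\overline{\{N<N_{\mathcal B}\}} .$$
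In particular $X^-$ is closed and independent of the metric, and no orbit returns from it to $\mathcal B$. An orbit leaving $\mathcal B$ loses crossings, so it leaves through $X^-$.

Call a subset of $X$ *invariant* if orbits starting in it remain in it until they reach $X^-$ or become singular. Exit sets are closed and invariant. For $U^\#$ this follows from the definition, and for $X^a$ from Lemma 5.2(a) and approximation.

**7.2. Orbits near a cover.**

**Lemma 7.1.** *Let $g$ be nonresonant.*

(a) *If an orbit in $\mathcal B$ converges to $\pm q\gamma_i$, then this limit is a sink.*

(b) *The set $U^\#$ contains every curve of $X$ that is close enough to a sink.*

*Proof.* Let $L$ be the length of $\gamma_i$. Write nearby curves as graphs over $\mathbb R/qL\mathbb Z$, in coordinates $(s,y)$ with $\partial_y=\nu$ along $\gamma_i$. The flow becomes
$$u_t=\mathcal Ju+b_2u_{ss}+b_1u_s+b_0u,\qquad \mathcal J=\partial_s^2+K.$$
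The $b_k$ are Hölder functions of $(s,u,u_s)$ that vanish for $u=u_s=0$, and $b_2$ is Lipschitz. Writing $\|\cdot\|$ for the $L^2$ norm, we get $\|u_t-\mathcal Ju\|=o(\|u\|_{H^1})$ as $u\to0$ in $C^2$.

*Claim. Suppose that graphs $u_n\to0$ lie in $\mathcal B$, that $u_n/\|u_n\|\to\psi$ in $C^2$, and that $\mathcal J\psi=\sigma\psi$. Let $\psi$ have $2p$ zeros. Then $\mathcal B$ consists of $(p,q)$-satellites of $\gamma_i$. Moreover $\rho(\gamma_i)\le p/q$ if $\sigma\le0$, and $\rho(\gamma_i)\ge p/q$ if $\sigma\ge0$.*

Positive scaling does not change the type of a small graph, so the graph of $\varepsilon\psi$ lies in $\overline{\mathcal B}$. It is transverse to $\Gamma$, hence primitive by (H). The differences $\psi-\psi(\cdot+jL)$, $0<j<q$, are thus nonzero solutions of the same equation, and have simple zeros. So the graph lies in $\mathcal B$.

If $\psi$ and $\psi(\cdot+L)$ are independent, the period map has finite order and nonreal multipliers. The coordinates in the proof of Lemma 4.1 then turn $\psi$ into a sinusoid. Otherwise $\psi(\cdot+L)=\pm\psi$ and $q\le2$. In that case $\psi$ can be deformed to a sinusoid, or a constant if $p=0$, through functions with simple zeros and the same symmetry. Either way we have a $(p,q)$-satellite. The potential $K-\sigma$ has inverse rotation number $p/q$, so the inequalities follow by monotonicity. This proves the claim.

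(a) We use the Dirichlet quotient [9], together with the growth of spectral gaps as in [2]. Choose a constant $k$ with $H=k-\mathcal J\ge1$. Put $w=u/\|u\|$ and $R=(Hw,w)$. Since $(H-R)w\perp w$, differentiation gives
$$R'\le-\|(H-R)w\|^2+o(1)R\le-\operatorname{dist}(R,\operatorname{spec}H)^2+o(1)R.\tag{7.1}$$
The eigenvalues of $H$ lie within a bounded distance of the numbers $(2\pi j/qL)^2$. So for some $\delta>0$ there are arbitrarily high levels $r$ with $\operatorname{dist}(r,\operatorname{spec}H)^2\ge\delta r$. Once the $o(1)$ is less than $\delta$, $R$ cannot cross these levels upward. Hence $R$ is bounded, and so is
$$(\log\|u\|)'=k-R+o(1).$$
Interior Schauder estimates now make $w(t)$ precompact in $C^2$.

As $R\ge1$, (7.1) gives times $t_n\to\infty$ with $\|(H-R)w\|\to0$. Along a subsequence, $w(t_n)\to\psi$ with $\mathcal J\psi=\sigma\psi$, and $R(t_n)\to k-\sigma$. If $\sigma>0$, then by (7.1) $R$ eventually stays below a level in $(k-\sigma,k)\setminus\operatorname{spec}H$. Then $\|u\|$ grows, which is absurd. So $\sigma\le0$, and the claim and nonresonance show that the limit is a sink.

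(b) Otherwise there are orbits that start arbitrarily close to a sink and stay in $\mathcal B$ until they leave $U$. The sink is a fixed point. So we can choose such solutions $u_n$, with $r_n\to0$ and $t_n\to\infty$, for which $\|u_n(t)\|_{C^2}\le r_n$ on $[0,t_n]$ with equality at $t_n$.

By Schauder estimates, a subsequence of $u_n(t_n+\cdot)/r_n$ converges in $C^2$ to a nonzero bounded solution of $w_t=\mathcal Jw$ on $(-\infty,0]$. Such a solution involves only the finitely many eigenvalues $\sigma\ge0$. As $t\to-\infty$, $w/\|w\|$ tends to an eigenfunction for one of them. The claim, applied to a diagonal sequence, gives $\rho(\gamma_i)\ge p/q$. Since $p$ is determined by $q$ and the number of crossings with $\gamma_i$, this contradicts the definition of a sink. ∎

**7.3. Deformation.** The following argument is the usual one for index pairs [7], [17].

**Lemma 7.2.** *Let $A$ be an exit set of $g$. Let $A'\supset A$ be a closed invariant subset of $X$ containing no closed geodesic of type $\mathcal B$. Then $X/A\to X/A'$ is a homotopy equivalence.*

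*Proof.* Define $\Psi:X\times[0,\infty)\to X/A$ by $\Psi(c,t)=[\Phi^tc]$ until the orbit meets $A$, and $\Psi(c,t)=*$ from then on. This makes sense by Lemma 5.2(b).

To check continuity at $(c,t)$, suppose first that before time $t$ the orbit leaves $\overline{\mathcal B}$, or passes through a curve of $\mathcal B$ with a monogon of area less than $a$. Both conditions are open, so $\Psi=*$ near $(c,t)$. In all other cases the orbit exists in $X$ on $[0,t]$. Continuity then follows from (C1), because $A$ is closed and invariant.

Let $c\in A'$. If neither open condition is ever met, its orbit stays in $\mathcal B\cap A'$ for all $t>0$. Its limit set is then a connected set of closed geodesics in $\overline{\mathcal B}\setminus\mathcal B$. By (H) these are covers of the $\pm\gamma_i$, so the orbit converges to one such cover. By Lemma 7.1 it enters the interior of $U^\#$.

So each $c\in A'$ has a neighborhood that $\Psi$ sends to $*$ in finite time. A partition of unity gives a continuous $\tau:X\to[0,\infty)$ with $\Psi(c,\tau(c))=*$ on $A'$. The maps $[c]\mapsto\Psi(c,\theta\tau(c))$, $0\le\theta\le1$, preserve $A'/A$. They deform the identity of $X/A$ to a map that collapses $A'/A$, and this map induces the required homotopy inverse. ∎

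**7.4. Proof of Theorem 1.2.** Let $h^I$ be represented by $X/A'$, where $A'$ is an exit set of some metric $g'$ of class $I$. Suppose that a metric $g$ of class $I$ has no closed geodesic in $\mathcal B$. The two metrics have the same $X^-$, the same sinks, and comparable areas. So Lemma 7.1(b) provides exit sets $A$ of $g$ and $A''$ of $g'$ with $A''\subset A\subset A'$.

By Lemma 7.2 for $g$ and the pair $A\subset X$, the space $X/A$ is contractible. By Lemma 7.2 for $g'$, the composition
$$X/A''\to X/A\to X/A'$$
is a homotopy equivalence. Hence $h^I$ is trivial. ∎
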